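# A SHARPER BOUND ON THE CROSSING NUMBER OF COMPOSITE KNOTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $c(K)$ be the crossing number of a knot $K$. Joining two minimal diagrams shows that $c(K_1\sharp K_2)\le c(K_1)+c(K_2)$, and it is an old conjecture that equality always holds. This is known for alternating knots ([3], [8], [10]), adequate knots [6] and torus knots [1]. Ito [2] has given a lower bound that depends on the braid indices. The first linear bound valid for all knots is due to Lackenby [5], who proved that $c(K_1)+\dots+c(K_n)\le 152\,c(K_1\sharp\dots\sharp K_n)$. Qiu and Wang [9] lowered the constant to 16. Here we lower it to 6.

**Theorem 1.1.** *For any oriented knots $K_1,\dots,K_n$ in the 3-sphere,*
$$\frac{c(K_1)+\dots+c(K_n)}{6}\le c(K_1\sharp\dots\sharp K_n)\le c(K_1)+\dots+c(K_n).$$

This falls short of additivity, which we have been unable to prove or disprove. A preprint of Kawauchi [4] announces additivity, but we cannot follow its argument and make no use of it. The proof of its Theorem 1.2 infers that a trivial tangle whose strings pairwise cross an even number of times can be made crossingless, keeping its endpoints fixed. A full twist on two strings shows that this does not follow.

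We now outline the proof. The basic strategy is Lackenby's. One puts the decomposing surfaces into normal form with respect to a minimal diagram $D$, and draws the summands so that they avoid the regions between parallel normal discs. From Qiu and Wang we take the idea of working with submanifolds bounded by spheres, simplified by surgery along discs, in a decomposition of space into vertical columns. There are three further ingredients.

First, we cut the column over each crossing along two half-planes. It becomes a tetrahedron, and only normal triangles and quadrilaterals occur in it.

Second, wherever the surface folds around the knot, we push the knot across the adjacent parallelity region. We then close up the resulting arcs using a double cover. This leaves at most two strands over each edge of $D$, except along certain four-strand tubes, which can be cut out.

Third, the closing arcs depend on a choice of sheets in the double cover. When these are chosen at random, each crossing of $D$ gives rise to at most 6 crossings on average.

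Section 2 introduces the submanifolds that carry the summands. Sections 3 and 4 give the cell structure and the normal form. Section 5 treats the parallelity regions and constructs the closing arcs. The crossings are counted in Section 6.

## 2. Blocks

We work in the PL category, and view $S^3$ as $S^2\times\mathbb R$ with two points added. In Sections 2–5, $K=K_1\sharp\dots\sharp K_n$ lies in $S^2\times\mathbb R$, $n\ge2$, and each $K_i$ is prime and non-trivial.

Let $M\subset S^2\times\mathbb R$ be a compact connected 3-manifold bounded by spheres. Let $k$ be a properly embedded 1-manifold that meets each of these spheres in zero or two points. A *closing arc* is an arc in a boundary sphere joining its two points. The *closure* of $(M,k)$ is the union of $k$ and one closing arc for each sphere that meets $k$. Its isotopy type does not depend on the choice of arcs.

**Definition 2.1.** A *block* for $K_i$ is such a manifold $M$ for which $(M,K\cap M)$ has closure $K_i$. A *system* is a collection of disjoint blocks, one for each $K_i$. We write $\Sigma$ for the union of their boundaries.

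Systems exist by the definition of connected sum. Let $\Delta$ be a disc with $\Delta\cap\Sigma=\partial\Delta$ that meets $K$ at most once. If $\Delta$ lies outside the blocks, we may attach a thickening of it to the adjacent block without changing the closure. If $\Delta$ lies in the block for $K_i$, it cuts that block in two. As $K_i$ is prime, one piece is a block for $K_i$, and we discard the other. Either operation is called *surgery along $\Delta$*.

We also need to assemble diagrams. Suppose that some disjoint spheres each meet a link $L$ in four points, and that each is equipped with a circle through its four points. The spheres cut $(S^3,L)$ into *parts*. Crushing each ball complementary to a part to a vertex turns that part into a spatial graph. A diagram of this graph is *admissible* if a small sphere about each vertex meets the diagram sphere in the given circle.

**Lemma 2.2.** *Given an admissible diagram of each part, there is a diagram of $L$ with the same total number of crossings.*

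*Proof.* Each sphere corresponds to a vertex in two of the diagrams. Delete a disc about each of these vertices and glue the resulting circles, turning one diagram over if necessary. The parts are arranged in a tree, so the result is a diagram on a 2-sphere, and it represents $L$. $\square$

## 3. A cell structure from a diagram

Let $D\subset S^2$ be a minimal diagram of $K$, with $K$ lying in $S^2\times\{0\}$ away from the crossings. No crossing is nugatory, so the four regions at each crossing are distinct.

Pick a point in each region. Across each edge of $D$, draw two parallel arcs joining the points in the adjacent regions. These arcs cut $S^2$ into a square for each crossing and a bigon for each edge. The products of the points, arcs, squares and bigons with $\mathbb R$ are called *posts*, *walls*, *columns* and *slabs*. Each wall lies between a column and a slab, and meets $K$ in one point, its *puncture*.

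Label the walls of a column $E,N,W,S$ in cyclic order, with the over-strand running from $E$ to $W$. The *curtains* of the column are the vertical half-strip above the over-strand and the one below the under-strand. Each wall meets a curtain in a *slit*, which is a vertical ray from the puncture.

Cutting a column along its curtains gives a ball with four ends, which we regard as an ideal tetrahedron. Its faces are the four slit walls. Four of its edges are posts. Each of the other two is thickened to a *strip*, consisting of two copies of a curtain joined along a strand of $K$.

## 4. Normal systems

The *weight* of a system is the number of points in which $\Sigma$ meets the posts. An arc in a wall is *level* if it joins the two posts. It is *returning* if it has both ends on one post and cuts off the puncture.

**Definition 4.1.** A system is *normal* if $\Sigma$ meets

1. each wall in level and returning arcs, each of which meets the slit at most once;
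2. each curtain in arcs joining its two slits, so that $\Sigma\cap K$ lies in the slabs;
3. each tetrahedron in normal triangles and quadrilaterals;
4. each slab in discs, each of which meets $K$ at most once and meets each wall in one arc.

**Proposition 4.2.** *Some system of least weight is normal.*

*Proof.* We adapt the usual normalisation procedure (see [7]). Choose a system in general position that minimises the following quantities lexicographically:

- the weight;
- the number of points of $\Sigma$ on the slits;
- the number of points of $\Sigma\cap K$ in the columns;
- the number of closed curves of $\Sigma$ in the walls and curtains.

Surgery along the disc bounded by an innermost closed curve in a wall or curtain would reduce the second or fourth quantity. An arc in a wall that cuts off an unpunctured disc along a post would allow us to reduce the weight. A bigon with a slit would allow us to reduce the second quantity. This gives (1).

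Suppose that an arc in a curtain does not join the two slits, and take an outermost such arc. If it has an end on a slit, an isotopy into the slab reduces the second quantity. Otherwise, it is parallel to an arc of $K$ joining the two points of $K$ on one sphere of $\Sigma$. That arc does not lie in a block, since the block would then have trivial closure. So we can absorb it into the adjacent block, reducing the third quantity. This gives (2).

In each tetrahedron or slab, every curve of $\Sigma$ on the boundary sphere bounds a disc there with at most one puncture. Surger along parallel copies of these discs, innermost first. Any closed component left inside bounds a ball that meets $K$ in at most an unknotted arc. This ball contains no block, so we fill it in. Now $\Sigma$ meets each cell in discs, each parallel to a disc in the boundary with at most one puncture.

Suppose that a disc in a tetrahedron meets an edge twice. An outermost arc argument gives a disc $\delta$, with interior disjoint from $\Sigma$, that is bounded by an arc of $\Sigma$ and a segment of that edge. If the edge is a post, an isotopy across $\delta$ reduces the weight. If it is a strip, take the segment to lie along a slit. If the segment misses the puncture, an isotopy across $\delta$ reduces the second quantity. Otherwise its ends are two copies of one point of $\Sigma$, and regluing the curtain turns $\delta$ into a disc that meets $K$ once. Push this disc into the column and surger. An arc in the curtain is thereby cut into arcs that end on $K$, and we reduce the second quantity as before. This gives (3).

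Finally, a disc in a slab is parallel to a boundary disc with at most one puncture. If the latter contained a bounded segment of a post, we would obtain a disc $\delta$ as above, disjoint from $K$, and could reduce the weight. So each disc meets each post at most twice. A wall cannot contain returning arcs on both posts, so the boundary of the disc consists of just two arcs. This gives (4). $\square$

Thus in each slab, either $\Sigma$ misses $K$ and the configuration is a product, or there are no returning arcs and $K$ passes monotonically through a stack of level discs.

A wall is *forked* if it contains returning arcs. These are nested, and the *active region* of the wall is the complementary region of $\Sigma$ just outside the outermost one. Any other wall is *plain*, and its active region is the one containing the puncture.

Suppose that the active region lies in a block. In a forked wall it has three arms. The *upper* and *lower* arms pass above and below the returning arcs to one post, and the *outer* arm goes to the other post. In a plain wall it has one arm to each post.

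When the wall is slit open to form a face of a tetrahedron, the central hexagon of that face lies in the active region. Two arms of the hexagon go to the posts. In a forked wall, the third is the upper or lower arm, according as the slit points up or down. In a plain wall, the third leads to the puncture.

## 5. Parallelity bundles

Fix a normal system of least weight, and let $M$ be its block for $K_i$.

A piece of $M$ in a tetrahedron either lies between parallel discs or is *central*. A tetrahedron has at most two central pieces over all the blocks: one truncated tetrahedron, or two prisms separated by the quadrilaterals. The central pieces in $M$ are its *0-handles*.

The *1-handles* are the product regions in the slabs joining active regions that lie in $M$. In a slab where $K$ meets $\Sigma$, we use instead a *stub*, which runs from an active region in $M$ just far enough to include the point where $K$ leaves $M$. Its far end counts as a 0-handle. We cut back the arms of the handles, so that the 0-handles are disjoint and meet only the ends of the 1-handles.

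The rest of $M$ consists of regions between parallel pieces of $\Sigma$, regions inside innermost returning discs, and thickened regions between a strand of $K$ and the nearest arc in its curtain. As in Section 5 of [5], these combine to form an $I$-bundle whose horizontal boundary lies in $\partial M$. We call its components *plates*.

The vertical boundary of a plate is attached to the handles along *fins*, except along *folds*, where it lies in $\partial M$. Folds come from the last two kinds of region above. An arc of $K$ runs along each fold, and ends on plain 1-handles. Otherwise, $K$ meets the plates only in fibres, called *plugs*, where it passes between two level discs in a slab.

**Lemma 5.1.** *If $M$ contains a plug, then that plug is all of $K\cap M$.*

*Proof.* Otherwise the plug joins distinct spheres of $\partial M$. Drilling it out merges these spheres and preserves the closure. The hole can be widened within the slab to contain a segment of a post, which reduces the weight. $\square$

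The next argument is a version of the annular simplification of [5].

**Proposition 5.2.** *The system may be chosen so that every plate is an $I$-bundle over a disc.*

*Proof.* Among normal systems of least weight, take one with the fewest handles. Suppose that a plate of $M$ has a base $F$ that is not a disc. It is not a sphere, for then $M$ would be $S^2\times I$ with trivial closure. So $F$ contains a simple closed curve $\gamma$ that bounds no disc in $F$. A plate that misses the posts is just a thickened region of a curtain. Hence we may arrange that $\gamma$ passes through a post and avoids the folds and plugs.

Let $A$ be the union of the fibres over $\gamma$. It is not a Möbius band, since $S^3$ contains no projective plane. So it is an annulus, and it divides $M$ into $M^+$ and $M^-$.

Consider the discs in $\partial M$ that are bounded by a component of $\partial A$ and meet $K$ at most once. Let $\Delta_1$ be one whose interior has the fewest points on the posts. Passing to a subdisc, we may assume that its interior misses $\partial A$. Say $\Delta_1\subset M^-$. The other component of $\partial A$ then bounds a disc $\Delta_2$ in $\partial M\cap M^-$.

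Push $A\cup\Delta_1$ into $M$ and surger along it. The new block is either $M^-$, or the union of $M^+$ and a collar on $\Delta_1$. In the first case we can remove a neighbourhood of $A$, and with it a segment of a post. This reduces the weight, which is impossible.

In the second case $\Delta_2$ meets $K$ at most once, for otherwise $\Delta_1$ would miss $K$ and the whole closure would lie in $M^-$. The effect on $\Sigma$ is to replace $\Delta_2$ by a parallel copy of $\Delta_1$, and perhaps to delete some spheres. So the weight does not increase. As $A$ lies between parallel normal discs, the new system is normal. Its handles are the old ones outside $M^-$, so by minimality $M^-$ contains no handles. Therefore $M^-$ is an $I$-bundle over a subsurface of $F$ bounded by $\gamma$, with $\Delta_1$ as a horizontal boundary component. This subsurface is then a disc, a contradiction. $\square$

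A fin is *marked* if its plate has a fold. In a plain 1-handle, we count the strand of $K$ as a third fin, also marked. In an adjacent column, this continues as the fin that follows the over-strand or under-strand, whose plate does have a fold. Thus every 1-handle has three fins, and markings agree where handles meet. The *type* of a 1-handle, or of its walls, is its number of marked fins.

**Proposition 5.3.** *There is a pair $(M',k)$ with closure $K_i$, where $M'$ is a union of handles of $M$ and plates without folds. If $M$ has no plug, then $k$ consists of one strand along each marked fin. Otherwise no fin is marked, and $k$ is a short arc across one fin in the middle of a 1-handle.*

*Proof.* If there is a plug, there are no folds by Lemma 5.1. Slide the plug through its plate into a 1-handle, and regard a neighbourhood of it as an extra 0-handle.

Otherwise, consider a plate with $r\ge1$ folds. It is a ball meeting the rest of $M$ in $r$ discs, each of which meets $K$ twice. Delete the plate. Replace the $r$ arcs along its folds by arcs along these discs, pushed slightly into the handles. This leaves $r$ components, each bounded by spheres.

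The sphere of $\partial M$ that met the plate has been split into $r$ spheres. Each contains an even number of endpoints, so the closing arcs can be chosen to miss the plate. Extend the $r$ discs across the complementary ball to disjoint spheres. These exhibit $K_i$ as the connected sum of the closures of the $r$ components and the boundary of the base disc, which is unknotted. So one component has closure $K_i$. Keep it, and repeat with the next plate that has a fold. $\square$

We now choose the closing arcs. The components of the intersection of $\partial M'$ with a 1-handle are its *sides*.

- Type 0 has three sides.
- Type 1 has a *near* side, which covers the marked fin, and a *far* side.
- Type 2 has one side.
- Type 3 has one side, which is an annulus.

The components of the intersection of $\partial M'$ with the 0-handles are called *patches*. Each side joins two patches.

Push the closing arcs out of $M'$, and let $\widetilde M$ be the double cover of $M'-k$ defined by linking number mod 2 with the closure. Over each plate of $M'$, choose one of the two sheets of $\widetilde M$, independently and uniformly at random.

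A side of a handle of type at most 2 is *used* if an arc across it, lifted to start on the chosen sheet, ends on the sheet that was not chosen. The side of a handle of type 3 is always declared used. A side whose two edges lie on different plates is used with probability $1/2$.

The boundary of a cross-section of a 1-handle links the closure once for each strand of $k$ in it. So the number of used sides is congruent mod 2 to the type. It is therefore zero or two for type 0, one for type 1, and zero for type 2.

**Proposition 5.4.** *For every choice of sheets, there are closing arcs that run only through patches and used sides, and visit each patch at most once.*

*Proof.* The boundary of a patch consists of ends of sides and of arcs along plates. So its total linking number is, mod 2, the number of ends of used sides on it. This linking number is also the number of endpoints of $k$ in the patch.

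Consider the graph whose vertices are the patches in one sphere of $\partial M'$ and whose edges are the used sides. Its vertices of odd degree are exactly those containing the endpoints of $k$. These are therefore joined by a simple path. $\square$

Let $\alpha$ be the union of these closing arcs. We are still free to choose its route within each patch. Push it slightly into $M'$, and set $J=k\cup\alpha$. Then **$J$ has at most two strands in each 1-handle of type at most 2**. It has four in a handle of type 3, because the core of the annular side separates the two endpoints of a closing arc.

**Lemma 5.5.**

(a) *Suppose that $\alpha$ runs along a handle of type 1 whose unmarked fins lie in the same plate. Then some sphere contains a cross-section of this handle, misses all other handles, and meets $J$ in just two points.*

(b) *Suppose that the sides of two handles of type 2 end on the same patch, and that their unmarked fins lie in the same plate. If $\alpha$ visits this patch, then it does not visit the patches at the other ends of these sides.*

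*Proof.* (a) Join the two fins by an arc in the base of the plate. The fibres over this arc, together with a cross-section of the handle, form a properly embedded surface. As before it is not a Möbius band, so it is an annulus. Cap it off with disjoint discs outside $M'$.

(b) The same construction with the two cross-sections gives a disc. Its boundary crosses each of the two sides once, and misses $\alpha$ because these sides are unused. This curve separates the given patch from the other two in their sphere. $\square$

## 6. Proof of the main theorem

### 6.1. Reduction to prime summands

The upper bound in Theorem 1.1 is clear. It also shows that replacing each $K_i$ by its prime factors can only increase $\sum c(K_i)$. So we may assume that each $K_i$ is prime and non-trivial, and that $n\ge2$. We apply Section 5 to every block. We will obtain diagrams of links containing the $K_i$ as components, and charge each of their crossings to a column.

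### 6.2. Capping and cutting

Whenever Lemma 5.5(a) applies, cut the two strands in the middle of the handle and join the ends in pairs across it. We say that the handle is *capped*. A stub of type 1 is capped already. Each capping splits a knot into two connected summands. As $K_i$ is prime, the resulting link $L$ still has $K_i$ as a component. Any twisting of the two strands next to a cap can be undone.

A cross-section of a handle of type 3 extends, outside $M'$, to a sphere that meets $L$ in four points. We apply Lemma 2.2 to these spheres. Shrinking the ball beyond such a sphere shows that the corresponding vertex may be drawn at the cross-section itself.

The arc $\alpha$ may arrive at the cross-section in any of the three gaps between the marked fins. Joining the four points in their cyclic order gives three *standard* circles. Any two of these differ by a half twist, so passing from one to another costs one crossing.

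In a forked handle, we equip the sphere with any standard circle. In a plain handle, we use the circle that passes horizontally through the three strands of $k$ and closes up through $\alpha$. Seen from either column, this is the standard circle for the gap opposite the fin that follows $K$.

If the handle is a stub, the part beyond the sphere has one arc joining the two genuine fins and one joining $K$ to $\alpha$. It has an admissible diagram with one crossing, which we charge to the adjacent column.

Hence a wall of type 3 costs its column at most two *extra* crossings. It costs at most one if $\alpha$ arrives in the gap opposite the fin that leads to the slit.

### 6.3. The order of the strands in a wall

Consider a wall of type at most 2. In its active region, place the strands of $k$ at radius 1 and those of $\alpha$ at radius 2 from the centre.

In a forked wall, let the outer, upper and lower fins point at angles $0^\circ$, $120^\circ$ and $240^\circ$. A strand of $k$ lies in the direction of its fin, and so does $\alpha$ if it is on the near side. On any other side, $\alpha$ lies midway between the two fins bounding that side. In a plain wall, the two genuine fins are horizontal, $K$ is moved to the centre, and $\alpha$ is directly above or below it.

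Order the two strands by their horizontal coordinates. There are three kinds of tie:

- (T1) the upper and lower fins of a forked wall are marked;
- (T2) the strands of $\alpha$ are at $60^\circ$ and $300^\circ$;
- (T3) the wall is plain and of type 1.

We break (T2) arbitrarily, (T3) by tossing a coin, and (T1) by a rule given below. The two walls of a slab receive the same order, so that the slab contains no crossings.

There are two exceptions. At a capped handle, each adjacent column may choose either order. In a slab containing a plug, either the strands form a cap, or one strand moves across a fin to the next side. In the latter case it is vertically aligned with the other strand only at a tie (T2), which we break so as to avoid a crossing.

Now open the slits, so as to view the wall as a face of a tetrahedron. Two fins become horizontal and the third becomes vertical. It points up in $E$ and $W$, and down in $N$ and $S$. In a forked wall with an upward slit, the angles change as follows.

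| | fin | side | fin | side | fin | side |
|---|---|---|---|---|---|---|
| before | $0^\circ$ | $60^\circ$ | $120^\circ$ | $180^\circ$ | $240^\circ$ | $300^\circ$ |
| after | $0^\circ$ | $45^\circ$ | $90^\circ$ | $135^\circ$ | $180^\circ$ | $270^\circ$ |

For each pair of strands that can occur, either their horizontal order is unchanged throughout this motion, or one stays above the other throughout. The same is clear for a plain wall. So we can reach the chosen order from the opened position by horizontal sliding, and only strands at different heights ever pass each other. The coordinates also give the following facts.

- (O1) Two strands of $\alpha$ on the two sides adjacent to the vertical fin keep their order.
- (O2) The strand of a marked horizontal fin is closer to that fin's post than the other strand is. There are two exceptions: $\alpha$ on the near side is closer still, and there may be a tie (T1).
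- (O3) If only the vertical fin is marked, then either the near and far positions of $\alpha$ lie on opposite sides of its strand, or the order is decided by a coin.

In a tie (T1), each adjacent column *prefers* the order in which the strand of its horizontal fin is closer to that fin's post. The side of the handle ends on one patch in each column. If $\alpha$ visits exactly one of these patches, we follow that column's preference. Otherwise we toss a coin.

### 6.4. Columns containing prisms

The two ends of a prism have the same type. If this is 3, the prism is a part by itself and is a product. It has an admissible diagram with at most one crossing, so with two possible stubs it costs at most three. Every other prism contains at most two strands.

If the quadrilaterals separate the two strips, one prism joins $E$ to $W$ and passes over the other, which joins $N$ to $S$. In the opened position, the strands in each prism are straight and parallel. After sliding their ends, they cross each other at most once. There are at most four crossings between the two prisms.

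Otherwise the prisms run around opposite corners of the square, and have disjoint projections. Consider one joining $N$ to $W$. Measuring angles from the common post, its fins run from $0^\circ,180^\circ,270^\circ$ to $0^\circ,90^\circ,180^\circ$. So the direction from one strand to the other turns through less than $180^\circ$. Passing to the chosen order turns it through less than $180^\circ$ at each end. The two strands therefore have at most two crossings.

In every case, the column is charged at most six crossings.

### 6.5. Columns containing a truncated tetrahedron

The fins form a complete graph on the vertices $E,N,W,S$, drawn on the boundary of the 0-handle. Its *equatorial* edges are
$$e_1=EN,\qquad e_2=NW,\qquad e_3=WS,\qquad e_4=SE.$$
Its other edges are $o=EW$, on top, and $u=NS$, underneath. Its complementary regions are the upper regions $T_N=ENW$ and $T_S=ESW$, and the lower regions $B_E=NES$ and $B_W=NWS$. The patches are obtained by merging regions across marked edges. We use the name of a marked edge for its strand as well.

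We say that $\alpha$ *wraps* an equatorial edge if it crosses it. Route $\alpha$ through each patch so that it crosses as few marked edges as possible. Then it does not wrap an edge at whose end it uses the near side.

The tangle can now be drawn using straight chords of the square at five heights. From top to bottom these are:

- the upper pieces of $\alpha$;
- the strand $o$;
- the equatorial strands;
- the strand $u$;
- the lower pieces of $\alpha$.

At a wrap, an upper and a lower chord end at the corresponding corner of the square, and are joined by a vertical segment. By Section 6.3, the endpoints in each wall may be put in the chosen order. Two chords cross once if their endpoints interlace, and otherwise not at all.

By (O1), chords of $\alpha$ at the same height do not cross. By (O2), an equatorial strand is crossed only as follows: twice by a wrap, at most once by $\alpha$ for each near end, and by $o$ or $u$ at a tie (T1). In particular, $\alpha$ crosses it at most twice.

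For a wall $w$ of type 2, let $t_w=1$ if its two strands cross and $\alpha$ visits the adjacent patch. Let $t_w=0$ otherwise. Our rule for ties gives
$$\mathbb E\,t_w\le\tfrac12 .$$
By Lemma 5.5(b), if two such walls adjoin the same patch and have their unmarked fins in the same plate, then $t_w=0$ for both.

If $o$ is the only marked fin at $W$, let $s_W=1$ when $\alpha$ is present at $W$ and lies south of $o$, and let $s_W=0$ otherwise. If the unmarked fins at $W$ lie in different plates, the near and far sides are equally likely to be used, and (O3) applies. If not, the handle is capped whenever $\alpha$ is present, and we choose the order that makes $s_W=0$. Thus
$$\mathbb E\,s_W\le\tfrac12 .$$
Define $s_S$ in the same way, with $\alpha$ lying west of $u$.

### 6.6. Justifying the constant 6

Let $X$ be the number of crossings charged to a column containing a truncated tetrahedron. We show that $\mathbb E X\le6$. The set of marked edges does not depend on the random choices. We list its possibilities up to the reflections that exchange opposite walls, and the quarter-turn that exchanges top and bottom.

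**First suppose that no wall has type 3.** There are then at most four strands, so $X\le\binom42=6$ if there is no wrap. This covers the cases where no equatorial edge is marked. It also covers those where the marked edges form a 4-cycle, since $\alpha$ is then absent. The following cases remain.

*Case 1: the marked edges are $\{e_1\}$, $\{e_1,e_3\}$ or $\{e_1,e_2\}$.* For $\{e_1\}$ with a wrap, $\alpha$ has at most two upper and two lower chords, and the two at the wrap do not cross. So $X\le2+3$. For the other two sets, $\alpha$ crosses $k$ at most four times. There are two patches. Neither arc crosses itself, and the two arcs cross each other at most twice. So $X\le6$.

*Case 2: $\{e_1,e_2,e_3\}$.* If present, $\alpha$ joins $E$ to $S$. Unless it uses both far sides, it wraps at most $e_2$, and $X\le4$. If it uses both, it wraps $e_3,e_2,e_1$ in turn and its first and last chords cross, so $X=7$.

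If the unmarked fins at $E$ lie in different plates, this has probability at most $1/2$, and $\mathbb EX<6$. Otherwise $E$ is capped. The last chord of $\alpha$ passes consecutively under $e_1$ and the first chord, which are joined by the cap. A Reidemeister II move removes these two crossings.

*Case 3: $\{e_1,o\}$.* With no wrap, $e_1$ is crossed at most twice, so $X\le5$. With a wrap, an arc of $\alpha$ starts at $S$ in $B_E$, wraps $e_1$, and ends at $S$ or $W$. There may be one further chord, in $B_W$.

If the arc ends at $S$, the further chord joins $N$ to $W$. The three chords of $\alpha$ do not cross each other, so $X\le2+3+t_E$. If the arc ends at $W$, the further chord joins $N$ to $S$. Besides the wrap, the two lower chords cross $o$, and the upper chord crosses the further one. So $X\le5+t_E+s_W$. Hence $\mathbb EX\le6$.

*Case 4: $\{e_1,o,u\}$.* If present, $\alpha$ joins $W$ to $S$. It wraps $e_1$ exactly when its ends are both near or both far. Let $\omega$ be the indicator of a wrap.

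With a wrap, there are the two crossings of the wrap and the crossing of $o$ with $u$. The chord from $W$ crosses $u$, and the chord from $S$ crosses $o$. Any other crossings are counted by $t_E,t_N,s_W,s_S$. Without a wrap, $\alpha$ is at most one chord. So in all cases
$$X\le3+2\omega+t_E+t_N+s_W+s_S.$$
If $e_2$ and $e_4$ lie in different plates, changing the sheet over the first of these switches the used side at exactly one of $W$ and $S$. So $\mathbb E\omega\le1/2$. If they lie in the same plate, then $t_E=t_N=0$. Either way, $\mathbb EX\le6$.

*Case 5: $\{e_1,o,e_2\}$.* If present, $\alpha$ has both ends at $S$. If these lie in $B_E$ and $B_W$, it wraps twice and its two lower chords cross $o$. Otherwise it wraps once and both its chords cross $o$. Let $\omega$ be the indicator of the first event. Then
$$X\le4+2\omega+t_E+t_W.$$
If $e_4,u,e_3$ do not all lie in one plate, then one of the two relevant sides at $S$ is used with probability $1/2$, so $\mathbb E\omega\le1/2$. Otherwise $t_E=t_W=0$. Again $\mathbb EX\le6$.

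*Case 6: $\{e_1,o,e_3\}$.* If present, $\alpha$ joins $N$ to $S$. Unless it uses both far sides, it is a single chord. If it uses both, it wraps $e_3$ and then $e_1$, and its three chords all cross $o$. Let $\omega$ be the indicator of this event. Then
$$X\le3+4\omega+t_E+t_W.$$
If $e_2,u,e_4$ do not all lie in one plate, then $\mathbb E\omega\le1/2$ and $\mathbb EX\le6$.

Otherwise $t_E=t_W=0$, and $N$ is capped when $\omega=1$. Start on $e_1$ between its two crossings, and travel through the cap to the wrap at $e_3$. This is an underpass, which goes beneath the middle chord of $\alpha$, then $o$, then $e_3$. Reroute it alongside the middle chord, on the south-east side. It now crosses only $o$ and $e_3$, so $X\le6$.

**Now suppose that some wall has type 3.** By symmetry we may take it to be $E$. We line up its strands in the order $e_4,o,e_1$, with $\alpha$ in its gap. For the lower gap, $\alpha$ may be put at either end of the row. We choose the gap to suit us, and add the extra crossings of Section 6.2.

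*Case 7: no other edge is marked.* The arc from $E$ reaches a near side along one upper chord, which crosses at most one marked strand. A further chord in $B_W$ can cross only this chord and $o$. So $X\le3+2$.

*Case 8: the only other marked edge is $u$.* Then $\alpha$ joins $E$ to $W$ by a single chord, which we start on the same side of $o$ as it finishes. It crosses $u$ and at most one of $e_1,e_4$. Counting the crossing of $o$ with $u$, we get $X\le3+t_N+t_S+2$. So $\mathbb EX\le6$.

*Case 9: the only other marked edge is $e_2$ (or, symmetrically, $e_3$).* Then $\alpha$ ends at $S$. It reaches the near side with one crossing. It reaches the far side through $T_N$ and $B_W$ with three. So $X\le3+t_W+2\le6$.

*Case 10: exactly two walls have type 3.* If they are $E$ and $W$, run $\alpha$ through $T_N$. There are only the extra crossings, so $X\le4$.

Otherwise we may take them to be $E$ and $N$. Again run $\alpha$ through $T_N$, crossing only $e_1$. It arrives at $N$ in the gap opposite the vertical fin, so there are at most three extra crossings. Counting the crossing of $o$ with $u$, we get $X\le2+t_W+t_S+3$. So $\mathbb EX\le6$.

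If three walls had type 3, then all four would, and $\alpha$ would leave a single patch along four sides. This is impossible.

Thus every column is charged at most six crossings in expectation, and there are $c(D)$ columns. So for some choice of sheets and coins, the total charge is at most $6\,c(D)$. By Lemma 2.2, we obtain for each $i$ a diagram of a link with $K_i$ as a component, and these diagrams have at most $6\,c(D)$ crossings altogether. Deleting the other components gives
$$c(K_1)+\dots+c(K_n)\le6\,c(D)=6\,c(K_1\sharp\dots\sharp K_n).$$
This proves Theorem 1.1. $\square$
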